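\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\Ind}{{\tt Ind}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title{A degree criterion for Tverberg graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is a Tverberg graph if the $q$ faces in the topological Tverberg
theorem can always be chosen to be independent sets of the graph. For a
prime power $q$, Engstr\"om proved that it is enough to have
$q>|N^2(v)|+2|N(v)|$ at every vertex $v$, where $N(v)$ and $N^2(v)$ are the
vertices at distance one and two from $v$.

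We give a short proof of this theorem, using one exact sequence and one
induction on the number of edges in place of the original connectivity
calculation. The proof never looks at distance two. It shows that every
graph of maximal degree less than $q/2$ is a Tverberg graph, and this also
settles Engstr\"om's conjecture that a linear degree bound suffices.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $f$ be a continuous map to $\mathbb{R}^d$
from a simplex with $(d+1)(q-1)+1$ vertices. By the topological Tverberg
theorem \cite{BSS,O,V}, some point of $\mathbb{R}^d$ lies in the images of
$q$ pairwise disjoint faces.

Vu\v ci\'c and \v Zivaljevi\'c \cite{VZ}, Sch\"oneborn and Ziegler
\cite{SZ}, and Hell \cite{H} showed that certain pairs of vertices can be
kept in different faces. Such pairs are recorded as the edges of a graph $G$
on the vertices of the simplex. We call $G$ a $(d,q)$--\emph{Tverberg graph}
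if for every continuous $f$ the vertices can be partitioned into faces
$F_1,\ldots,F_q$, none containing an edge of $G$, with
$f(F_1)\cap\cdots\cap f(F_q)\neq\emptyset$.

Write $N(v)$ for the set of neighbors of a vertex $v$, and $N^2(v)$ for the
set of vertices at distance two from it. Engstr\"om \cite{E} proved that $G$
is a Tverberg graph if $q>|N^2(v)|+2|N(v)|$ for all $v$. In terms of the
maximal degree $D$ this gives the condition $D(D+1)<q$, and he conjectured
that a bound linear in $D$ is enough \cite[Conjecture 3.9]{E}. Engstr\"om
and Nor\'en \cite{EN} reproved the criterion by vertex decomposability, and
obtained a linear bound for simplices with a factor $1+\varepsilon$ more
vertices. Recently M.~Blagojevi\'c and P.~Blagojevi\'c \cite{BB} gave an
affine version of the criterion beyond prime powers. They also proved that
$2D<q$ suffices when each block of $G$ is chordal or a cycle.

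We prove that $2D<q$ suffices for all graphs.

\medskip\noindent
{\bf Theorem \ref{mainTheorem}}
\emph{If $q\geq 2$ is a prime power and $d\geq 1$, then every graph with
$(d+1)(q-1)+1$ vertices and maximal degree $D<q/2$ is a $(d,q)$--Tverberg
graph.}

\medskip
The main theorem of \cite{E} is a special case.

\medskip\noindent
{\bf Corollary \ref{mainCorollary}}
\emph{If $q\geq 2$ is a prime power and $d\geq 1$, then every graph with
$(d+1)(q-1)+1$ vertices in which $q>|N^2(v)|+2|N(v)|$ for all $v$ is a
$(d,q)$--Tverberg graph.}

\medskip
As in the earlier work, the task is to show that the complex of partial
proper $q$--colorings of $G$ is highly connected. In \cite{E} and \cite{EN}
this is done by removing two kinds of vertex sets called squids, with an
inner induction over a neighborhood at each step, and by counting the squids
that can reach a given vertex. We need none of this. We add and remove one
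edge at a time, following Meshulam \cite{Me}. The new ingredient is to give
every vertex of $G$ room for \emph{two} colors before starting, although a
coloring uses only one.

\begin{example}
\emph{For $d=2$ and $q=16$ the simplex has $46$ vertices. The condition
$D(D+1)<q$ covers the graphs of maximal degree at most three, and
Theorem~\ref{mainTheorem} covers those of maximal degree at most seven.}
\end{example}

\begin{remark}
\emph{Special graphs may have larger degrees. For prime $q$, disjoint unions
of complete graphs on at most $q-1$ vertices are Tverberg graphs by the
theorem of Blagojevi\'c, Matschke and Ziegler \cite{BMZ}.}
\end{remark}

\subsection{Notation}

Graphs and simplicial complexes are finite, and every complex contains the
empty face. A complex $\Delta$ is $n$--\emph{acyclic} if
$\tilde H_j(\Delta;\mathbb{Z})=0$ for all $j\leq n$. For $n=-1$ this says
that $\Delta$ has a vertex, and for $n\leq -2$ it always holds. We use the
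standard fact that a join of $r$ complexes, each having a vertex, is
$(r-2)$--connected and hence $(r-2)$--acyclic
\cite[Proposition 4.4.3]{Ma}.

\section{Independence complex formulation}

The faces of the \emph{independence complex} $\Ind(H)$ of a graph $H$ are the
sets of vertices that contain no edge of $H$.

\begin{definition}
The vertices of the graph $G\square K_q$ are the pairs $(v,i)$, where
$v\in V(G)$ and $i$ is one of $q$ colors. The pairs with first entry $v$
form the \emph{column} of $v$. A \emph{vertical} edge joins any two vertices
in the same column, and a \emph{horizontal} edge joins $(u,i)$ to $(v,i)$
whenever $u$ and $v$ are adjacent in $G$. There are no other edges.
\end{definition}

Thus the faces of $\Ind(G\square K_q)$ are the partial proper $q$--colorings
of $G$. The passage from this complex to Tverberg partitions is well known;
see \cite{H}, \cite[Theorem 2.2]{E} and \cite[Section 6.4]{Ma}. We include
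it for completeness. It rests on the Borsuk--Ulam theorem that is used for
the topological Tverberg theorem itself.

\begin{lemma}[Volovikov \cite{V}]\label{volovikov}
Let $p$ be a prime, and let $\Gamma=(\mathbb{Z}_p)^r$ act on a finite
simplicial complex $X$ and on the sphere $S^n$, in both cases with no point
fixed by all of $\Gamma$. If $\tilde H^j(X;\mathbb{Z}_p)=0$ for all
$j\leq n$, then there is no continuous $\Gamma$--equivariant map $X\to S^n$.
\end{lemma}

\begin{theorem}\label{criterion}
Let $q=p^r\geq 2$ be a prime power, $d\geq 1$ and $N=(d+1)(q-1)$. Let $G$
have $N+1$ vertices and maximal degree less than $q$. If
$X=\Ind(G\square K_q)$ is $(N-1)$--acyclic, then $G$ is a $(d,q)$--Tverberg
graph.
\end{theorem}

\begin{proof}
Take the elements of $\Gamma=(\mathbb{Z}_p)^r$ as colors, and let $\Gamma$
act on $X$ by translating them. No point is fixed, since a face has at most
one vertex in each column.

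Let $f$ be a continuous map from the simplex on $V(G)$ to $\mathbb{R}^d$.
For $x\in X$ with barycentric coordinates $x_{v,i}$, put
$\lambda_i=\sum_v x_{v,i}$ and
\[
\Phi_i(x)=\lambda_i\cdot\Bigl(1,\;
f\Bigl(\sum_v \frac{x_{v,i}}{\lambda_i}\,v\Bigr)\Bigr)\in\mathbb{R}^{d+1},
\]
with $\Phi_i(x)=0$ if $\lambda_i=0$. These maps are continuous because $f$
is bounded, and $\Gamma$ permutes them.

Suppose that there is no $x$ at which all the $\Phi_i$ agree. Subtracting
their mean and normalizing gives an equivariant map from $X$ to the unit
sphere of the $N$--dimensional space
$\{(z_i)\in(\mathbb{R}^{d+1})^q \mid \sum_i z_i=0\}$. This sphere has no
fixed point, as $\Gamma$ permutes the $z_i$ transitively. By universal
coefficients $\tilde H^j(X;\mathbb{Z}_p)=0$ for $j\leq N-1$, so we have
contradicted Lemma~\ref{volovikov}.

Hence all the $\Phi_i$ agree at some $x$. There every $\lambda_i$ equals
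$1/q$, and the faces $F_i=\{v\mid x_{v,i}>0\}$ are disjoint independent sets
of $G$ whose images share a point. The degrees are less than $q$, so any
unused vertices can be added one by one to faces containing none of their
neighbors.
\end{proof}

\section{Connectivity of $\Ind(G\square K_q)$ and capacities}

We recall what happens when an edge is removed from a complex, and apply
this to independence complexes in which each column has a capacity. The
main theorem is then immediate.

\subsection{Connectivity calculations}

For an edge $e$ of a complex $\Delta$, let $\Delta\setminus e$ consist of
the faces that do not contain both ends of $e$, and let
$\lk_\Delta(e)=\{\tau\mid \tau\cap e=\emptyset,\ \tau\cup e\in\Delta\}$.
The next lemma is due to Meshulam \cite{Me} for independence complexes; see
\cite{BG} for a general version.

\begin{lemma}\label{edgeLemma}
If $\Delta$ is $n$--acyclic and $\lk_\Delta(e)$ is $(n-1)$--acyclic, then
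$\Delta\setminus e$ is $n$--acyclic.
\end{lemma}

\begin{proof}
The relative chains of $(\Delta,\Delta\setminus e)$ have the faces
$\tau\cup e$ with $\tau\in\lk_\Delta(e)$ as a basis. They form the augmented
chain complex of the link, shifted up by two. So the exact sequence of the
pair contains
\[
\tilde H_{j-1}(\lk_\Delta(e))\longrightarrow
\tilde H_j(\Delta\setminus e)\longrightarrow \tilde H_j(\Delta),
\]
and the outer groups vanish for $j\leq n$.
\end{proof}

\begin{definition}
Let $H$ be any subgraph of $G\square K_q$, and write $H_v$ for the set of
its vertices in the column of $v$. Given \emph{capacities}
$c:V(G)\to\{0,1,2\}$, define
\[
\Ind(H,c)=\{\sigma\in\Ind(H)\mid
|\sigma\cap H_v|\leq c(v)\textrm{ for all }v\in V(G)\}.
\]
\end{definition}

Passing to the link of an edge costs one dimension in
Lemma~\ref{edgeLemma}, and it uses exactly two units of capacity, whether
the edge is vertical or horizontal. This is the bookkeeping behind the next
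theorem. Neighborhoods $N(v)$ are taken in $G$.

\begin{theorem}\label{capacityTheorem}
Assume that
\begin{itemize}
\item[(i)] $|H_v|>\sum_{u\in N(v)}c(u)$ for every $v$ with $c(v)>0$, and
\item[(ii)] if $H$ has a vertical edge, then every capacity is $0$ or $2$.
\end{itemize}
If $m$ is an integer with $\sum_v c(v)\geq 2m$, then $\Ind(H,c)$ is
$(m-2)$--acyclic.
\end{theorem}

\begin{proof}
We use induction on the number of edges of $H$, for all $c$ and $m$ at once.
Deleting the columns of capacity zero changes neither the complex nor the
validity of the assumptions, so we take them to be empty.

If $H$ has no edges, then $\Ind(H,c)$ is the join of the complexes
$\{\sigma\subseteq H_v\mid |\sigma|\leq c(v)\}$ with $c(v)>0$. There are at
least $m$ of them, and each has a vertex by (i). The join is therefore
$(m-2)$--acyclic.

Otherwise pick an edge $e$ of $H$, \emph{vertical if possible}. Let $H-e$ be
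$H$ without this edge but with its ends. By induction $\Delta=\Ind(H-e,c)$
is $(m-2)$--acyclic. The ends of $e$ lie in columns of positive capacity,
and if they lie in the same column then its capacity is two by (ii). So $e$
is an edge of $\Delta$, and
\[
\Delta\setminus e=\Ind(H,c),\qquad \lk_\Delta(e)=\Ind(H',c').
\]
Here $H'$ is obtained from $H$ by deleting every vertex that is adjacent in
$H$ to an end of $e$, including the two ends themselves, and
$c'(v)=c(v)-|e\cap H_v|$. The graph $H'$ has fewer edges than $H$, and
$\sum_v c'(v)\geq 2(m-1)$. If $(H',c')$ satisfies (i) and (ii), then the
link is $(m-3)$--acyclic by induction, and Lemma~\ref{edgeLemma} finishes
the proof.

For (ii): if $e$ is vertical then one capacity drops from $2$ to $0$ and the
others are unchanged. If $e$ is horizontal then $H$ has no vertical edges,
and neither has $H'$.

For (i), let $c'(v)>0$. No vertex of $H_v$ is joined to an end of $e$ by a
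vertical edge of $H$. Indeed, either $H$ has no vertical edges, or $e$ lies
in a single column whose new capacity is zero, and this is not the column of
$v$. Hence an end $(u,i)$ of $e$ deletes at most the one vertex $(v,i)$ from
$H_v$, and only if $u\in N(v)$. It follows that
\[
|H'_v|\;\geq\;|H_v|-\sum_{u\in N(v)}|e\cap H_u|
\;>\;\sum_{u\in N(v)}\bigl(c(u)-|e\cap H_u|\bigr)
\;=\;\sum_{u\in N(v)}c'(u),
\]
as required.
\end{proof}

\begin{corollary}\label{connCor}
If $G$ has maximal degree $D$ and $q>2D$, then $\Ind(G\square K_q)$ is
$(|V(G)|-2)$--acyclic.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{capacityTheorem} with $H=G\square K_q$, all capacities
equal to two, and $m=|V(G)|$. An independent set of $H$ has at most one
vertex in each column, so $\Ind(H,c)=\Ind(G\square K_q)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{mainTheorem}
If $q\geq 2$ is a prime power and $d\geq 1$, then every graph with
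$(d+1)(q-1)+1$ vertices and maximal degree $D<q/2$ is a $(d,q)$--Tverberg
graph.
\end{theorem}

\begin{proof}
With $N=(d+1)(q-1)$, Corollary~\ref{connCor} says that $\Ind(G\square K_q)$
is $(N-1)$--acyclic. Now apply Theorem~\ref{criterion}.
\end{proof}

\begin{corollary}[Engstr\"om \cite{E}]\label{mainCorollary}
If $q\geq 2$ is a prime power and $d\geq 1$, then every graph with
$(d+1)(q-1)+1$ vertices in which $q>|N^2(v)|+2|N(v)|$ for all $v$ is a
$(d,q)$--Tverberg graph.
\end{corollary}

\begin{proof}
At a vertex of maximal degree the assumption gives $q>2D$.
\end{proof}

The remarks below are not needed for these proofs.

\begin{remark}
\emph{One may replace ``acyclic'' by ``connected'' throughout Section 3.1.
Only Lemma~\ref{edgeLemma} with $n\geq 1$ needs a further argument. The
complex $\Delta$ is the union of $\Delta\setminus e$ and the contractible
star of $e$. They meet in the suspension of the link, which is simply
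connected. By van Kampen's theorem $\Delta\setminus e$ is simply connected,
and the Hurewicz theorem applies. We do not recover the vertex
decomposability proved in \cite{EN} under the local condition.}
\end{remark}

\begin{remark}
\emph{For $G=K_{D+1}$, Corollary~\ref{connCor} is a case of the theorem of
Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c on chessboard complexes
\cite{BLVZ}. Chessboard complexes with capacities have been studied by
Joji\'c, Vre\'cica and \v Zivaljevi\'c \cite{JVZ}. The bound in
Corollary~\ref{connCor} is sharp for every $D\geq 1$, because
$\Ind(K_{D+1}\square K_{2D})$ has non-zero reduced homology in dimension
$D-1$, as shown by Shareshian and Wachs \cite{SW}.}
\end{remark}

\section{The affine version}

Any placement of the vertices of a simplex in $\mathbb{R}^d$ extends to an
affine map, which sends each face to the convex hull of the corresponding
points. Theorem~\ref{mainTheorem} therefore has the following consequence
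for point sets.

\begin{corollary}
Let $q\geq 2$ be a prime power, and let the vertices of a graph $G$ be
$(d+1)(q-1)+1$ points of $\mathbb{R}^d$. If every vertex has fewer than
$q/2$ neighbors, then $G$ has a proper $q$--coloring such that the convex
hulls of the $q$ color classes have a common point.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BSS}
I.~B\'ar\'any, S.~B. Shlosman and A.~Sz\H ucs,
On a topological generalization of a theorem of Tverberg,
\emph{J. London Math. Soc.} (2) {\bf 23} (1981), 158--164.

\bibitem{BG}
E.~Berger and H.~Guo,
Coloring the intersection of two matroids, arXiv:2407.09160.

\bibitem{BLVZ}
A.~Bj\"orner, L.~Lov\'asz, S.~T. Vre\'cica and R.~T. \v Zivaljevi\'c,
Chessboard complexes and matching complexes,
\emph{J. London Math. Soc.} (2) {\bf 49} (1994), 25--39.

\bibitem{BB}
M.~Blagojevi\'c and P.~V.~M. Blagojevi\'c,
Tverberg graphs beyond prime powers, arXiv:2611.41670.

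\bibitem{BMZ}
P.~V.~M. Blagojevi\'c, B.~Matschke and G.~M. Ziegler,
Optimal bounds for the colored Tverberg problem,
\emph{J. Eur. Math. Soc.} {\bf 17} (2015), 739--754.

\bibitem{E}
A.~Engstr\"om,
A local criterion for Tverberg graphs,
\emph{Combinatorica} {\bf 31} (2011), 321--332; arXiv:1002.3447.

\bibitem{EN}
A.~Engstr\"om and P.~Nor\'en,
Tverberg's theorem and graph coloring,
\emph{Discrete Comput. Geom.} {\bf 51} (2014), 207--220.

\bibitem{H}
S.~Hell,
Tverberg's theorem with constraints,
\emph{J. Combin. Theory Ser. A} {\bf 115} (2008), 1402--1416.

\bibitem{JVZ}
D.~Joji\'c, S.~T. Vre\'cica and R.~T. \v Zivaljevi\'c,
Multiple chessboard complexes and the colored Tverberg problem,
\emph{J. Combin. Theory Ser. A} {\bf 145} (2017), 400--425.

\bibitem{Ma}
J.~Matou\v sek,
\emph{Using the Borsuk--Ulam Theorem}, Springer, Berlin, 2003.

\bibitem{Me}
R.~Meshulam,
Domination numbers and homology,
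\emph{J. Combin. Theory Ser. A} {\bf 102} (2003), 321--330.

\bibitem{O}
M.~\"Ozaydin,
Equivariant maps for the symmetric group, preprint, 1987.

\bibitem{SZ}
T.~Sch\"oneborn and G.~M. Ziegler,
The topological Tverberg theorem and winding numbers,
\emph{J. Combin. Theory Ser. A} {\bf 112} (2005), 82--104.

\bibitem{SW}
J.~Shareshian and M.~L. Wachs,
Torsion in the matching complex and chessboard complex,
\emph{Adv. Math.} {\bf 212} (2007), 525--570.

\bibitem{V}
A.~Yu. Volovikov,
On a topological generalization of the Tverberg theorem,
\emph{Math. Notes} {\bf 59} (1996), 324--326.

\bibitem{VZ}
A.~Vu\v ci\'c and R.~T. \v Zivaljevi\'c,
Note on a conjecture of Sierksma,
\emph{Discrete Comput. Geom.} {\bf 9} (1993), 339--349.

\end{thebibliography}

\end{document}
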